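\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Topological finiteness: a short proof]
{A Short Proof of the Topological Finiteness of Surfaces with Finite Willmore Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhou's theorem that a properly immersed surface in $\R^n$ with finite Willmore energy has finite topology and finite total curvature if its density at infinity is less than its number of ends plus one. Comparing the areas of three balls shows that an end of density one is chord-arc, so its loops can be cut into shorter loops. This replaces the inversion, the critical Allard theorem and Reifenberg's disk theorem. We also prove directly that an end of density less than two has density one.
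\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $f:\Sigma\to\R^n$ be a smooth proper immersion of a surface without boundary, with mean curvature $H=\Delta f$ and second fundamental form $A$. We write $|S|$ for the area of $S\subset\Sigma$ in the induced metric, so area is counted with multiplicity. Two numbers describe $\Sigma$ from far away. One is the lower density at infinity,
\[
\Theta_*(\Sigma,\infty)=\liminf_{r\to\infty}\frac{|f^{-1}(B_r(0))|}{\pi r^2},
\]
written $\Theta(\Sigma,\infty)$ when the limit exists. The other is the number of ends $e(\Sigma,\infty)$, the limit as $R\to\infty$ of the number of noncompact components of $\{|f|\ge R\}$.

The density alone does not control the topology, even when $H=0$. The catenoid and Scherk's singly periodic surfaces all have density two. The catenoid is an annulus, whereas a Scherk surface has one end and infinite genus. Meeks and Wolf \cite{MW} showed that these are the only nonflat connected properly immersed minimal surfaces in $\R^3$ with density less than three and infinite symmetry group, and a recent preprint of Bi \cite{Bi} removes the symmetry assumption. Zhou found that having enough ends forces finite topology, in any codimension and with no equation for $f$.

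\begin{thm}[\textbf{Finite Topology}, \cite{Z}]\label{main}
Let $f:\Sigma\to\R^n$ be a proper immersion with $\int_\Sigma|H|^2<\infty$. If
\begin{equation}\label{hyp}
\Theta_*(\Sigma,\infty)<\infty\quad\text{and}\quad e(\Sigma,\infty)>\Theta_*(\Sigma,\infty)-1,
\end{equation}
then $\Sigma$ has finite topology, $\int_\Sigma|A|^2<\infty$, and $\Theta(\Sigma,\infty)=e(\Sigma,\infty)$.
\end{thm}

The proof in \cite{Z} first shows that every end has density one, by results of Kuwert, Li and Sch\"atzle \cite{KLS} and the compactness theorems for integral varifolds and currents. It then inverts the end and applies a critical version of Allard's regularity theorem. That theorem takes up much of the paper: it needs a tilt-excess estimate, a Lipschitz approximation and Reifenberg's disk theorem \cite{Re}. Bi and Zhou later obtained bi-Lipschitz versions of it, for smooth surfaces through a compactness theorem for immersions with small total curvature \cite{BZ1}, and for varifolds in \cite{BZ2}. Each of these arguments constructs a parametrization by a disk.

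Our observation is that Theorem \ref{main} needs no parametrization. The monotonicity formula applies to intrinsic balls as well as extrinsic ones, and far out on an end of density one both have area close to $\pi r^2$. If two points were much closer in $\R^n$ than on the surface, two disjoint intrinsic balls would fit in an extrinsic ball with too little area to hold them. So the two distances almost agree. But every closed curve in $\R^n$ has a pair of opposite points joined by a short chord. The surface therefore contains a shortcut, which cuts the curve into two shorter ones. Repeating the cut shows that all the homology comes from a compact set.

Several of the ideas have earlier sources. The test function in Lemma \ref{mono} is Simon's \cite{S93}. Intrinsic monotonicity goes back to Yau \cite[\S7]{Y}. Florit-Simon \cite[Lemma 2.3]{FS} recently used it to compare the two distances from a fixed point of a minimal submanifold, and this is the closest precedent we know for Section \ref{sec:chord}. Cutting loops along chords is the idea behind Gromov's theorem that a compact set of distortion less than $\pi/2$ is simply connected \cite[1.14]{G}. That parity excludes triple junctions is well known \cite{W}, \cite{KLS}, \cite[\S2]{Bi}. To implement it we use the singular integral proof of Allard's strong constancy lemma \cite{A86}, \cite{DDG}. Lemma \ref{curv} is a crude form of Ilmanen's local Gauss--Bonnet estimate \cite{I}. We prove all that we need of these ideas, and quote only classical results, which are stated where they are used. No regularity, rectifiability or integrality theorem for varifolds enters. Our argument uses the smoothness of $\Sigma$, and does not reprove the varifold regularity theorems of \cite{Z,BZ2}.

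Section \ref{sec:chord} contains the chord-arc estimate, and Section \ref{sec:loops} turns it into finiteness of homology. In Section \ref{sec:main} we show that the ends have density one, bound the total curvature, and prove Theorem \ref{main} in its detailed form. Section \ref{sec:app} recalls the application to the catenoid.

\section{Chord-Arc Estimate}\label{sec:chord}
We want to treat one end at a time, so we allow a boundary. From now on, $M$ is a surface with compact, possibly empty, boundary, and $f:M\to\R^n$ is a proper immersion with $\int_M|H|^2<\infty$. We write $d$ for the intrinsic distance, which is infinite between different components, and $D_r(p)=\{d(p,\cdot)<r\}$. Since $|f(p)-f(q)|\le d(p,q)$, bounded subsets of $(M,d)$ are relatively compact. The density $\Theta(M,\infty)$ exists by Corollary \ref{area} below. Our goal in this section is the reverse inequality between the distances.

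\begin{thm}[\textbf{Chord-Arc Estimate}]\label{chord}
If $M$ is connected and $\Theta(M,\infty)=1$, there is a compact set $K\subset M$ such that
\[
d(p,q)\le\tfrac54\,|f(p)-f(q)|\qquad\text{for all }p,q\in M\setminus K.
\]
In particular, $f$ is an embedding on $M\setminus K$.
\end{thm}

\subsection{Preliminaries}
One computation handles both kinds of balls.

\begin{lemma}[\textbf{Monotonicity}]\label{mono}
For every $\eps\in(0,1)$ there is $R_\eps$ with the following property. Let $a\in\R^n$, and let $\rho$ be either $|f-a|$, or $d(p,\cdot)$ for some $p\in f^{-1}(a)$. Put $\theta(r)=|\{\rho<r\}|/\pi r^2$. If $0<\sigma<R$ and $|a|+\sigma\ge R_\eps$, then
\[
(1-\eps)\,\theta(\sigma)\le\theta(R)+\eps .
\]
\end{lemma}

\begin{proof}
Let $y=f-a$, with tangential and normal parts $y^\top$ and $y^\perp$. In both cases $|y|\le\rho$ and $|\nabla\rho|\le1$. Put $\rho_\sigma=\max(\rho,\sigma)$ and $\varphi=(\rho_\sigma^{-2}-R^{-2})_+$, a Lipschitz function with compact support. We integrate
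\[
\dv(\varphi y^\top)=2\varphi+\nabla\varphi\cdot y^\top+\varphi\,H\cdot y^\perp
\]
over $M$. Almost everywhere on $\{\sigma\le\rho<R\}$,
\[
\frac2{\rho^2}+\nabla\varphi\cdot y^\top
\ge\frac{2\rho^2-2\rho|y^\top|}{\rho^4}
\ge\frac{\rho^2-|y^\top|^2}{\rho^4}
\ge\frac{|y^\perp|^2}{\rho^4}.
\]
Hence
\begin{equation}\label{first}
2\pi\theta(\sigma)+\int_{\{\sigma\le\rho<R\}}\frac{|y^\perp|^2}{\rho^4}
\le2\pi\theta(R)+\int_{\{\rho<R\}}\frac{|H||y^\perp|}{\rho_\sigma^2}
+\int_{\partial M}\frac1{\rho_\sigma}.
\end{equation}
Choose a compact $K\supset\partial M$ with $\int_{M\setminus K}|H|^2\le\eps^2$. On $K$ we have $2\rho_\sigma\ge R_\eps-\max_K|f|$. So, for $R_\eps$ large, $K$ and $\partial M$ together contribute at most $\eps$ to the two integrals on the right. Outside $K$, the region $\{\sigma\le\rho<R\}$ contributes at most the integral on the left plus $\eps^2/4$, by Young's inequality. The region $\{\rho<\sigma\}$ contributes at most $\eps\sqrt{\pi\theta(\sigma)}\le\eps\pi\theta(\sigma)+\eps$, by the Cauchy--Schwarz inequality. Thus $(2-\eps)\pi\theta(\sigma)\le2\pi\theta(R)+3\eps$, which implies the claim.
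\end{proof}

\begin{cor}\label{area}
The limit $\Theta=\Theta(M,\infty)\in[0,\infty]$ exists. For every $\eps>0$ there is a compact set $K\subset M$ such that, for all $p\notin K$ and all $r>0$,
\begin{equation}\label{balls}
(1-\eps)\pi r^2\le|D_r(p)|\le|f^{-1}(B_r(f(p)))|\le(\Theta+\eps)\pi r^2 .
\end{equation}
In particular, $\Theta\ge1$ if $M$ is noncompact.
\end{cor}

\begin{proof}
Lemma \ref{mono} with $\rho=|f|$ shows that the upper limit of the area ratio is at most its lower limit. The limit clearly does not depend on the center of the balls. Now take an interior point $p$ with $|f(p)|\ge R_\eps$. For the lower bound in \eqref{balls}, use $\rho=d(p,\cdot)$ and let $\sigma\to0$. For the upper bound, use $\rho=|f-f(p)|$ and let $R\to\infty$. In both cases rename $\eps$. The last assertion follows from \eqref{balls} as $r\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{Comparison of Three Balls}
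\begin{proof}[Proof of Theorem \ref{chord}]
Take $K$ from Corollary \ref{area} with $\eps=1/200$. Let $p,q\notin K$, write $d=d(p,q)$ and $\ell=|f(p)-f(q)|$, and suppose that $d>\frac54\ell$. Put
\[
r=\frac{d+\ell}2,\qquad s=\frac{d-\ell}2,\qquad\text{so that}\quad\frac sr>\frac19 .
\]
The balls $D_r(p)$ and $D_s(q)$ are disjoint because $r+s=d$. Both are mapped into $B_r(f(p))$ because $\ell+s=r$. By \eqref{balls},
\[
(1-\eps)(r^2+s^2)\le(1+\eps)r^2 .
\]
This gives $s^2/r^2\le2/199<1/81$, a contradiction.
\end{proof}

\section{Finiteness of Homology}\label{sec:loops}
In this section we use Theorem \ref{chord} to shorten loops. Homology is taken with coefficients in $\Z_2$, and loops are piecewise smooth.

\begin{thm}[\textbf{Finite Homology}]\label{homology}
If $M$ is connected and $\Theta(M,\infty)=1$, then $H_1(M)$ is finite dimensional.
\end{thm}

\begin{proof}
Let $K$ be as in Theorem \ref{chord}. Fix $o\notin K$ and $\Lambda>0$ with $K\subset D_\Lambda(o)$. Replacing a point of $K$ by $o$ changes intrinsic and extrinsic distances by at most $\Lambda$, so
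\begin{equation}\label{coarse}
d(p,q)\le\tfrac54|f(p)-f(q)|+5\Lambda\qquad\text{for all }p,q\in M.
\end{equation}
Choose a compact subsurface $S\supset D_{1001\Lambda}(o)$. A loop that is not contained in $S$ either misses $K$ or has length at least $1000\Lambda$.

Let $\gamma$ be such a loop, of length $L>0$. Divide it into four arcs of equal length by points $p_0,\dots,p_3$, and put $x_i=f(p_i)$, with indices modulo $4$. Then
\[
|x_0-x_2|^2+|x_1-x_3|^2=\sum_i|x_i-x_{i+1}|^2-|x_0-x_1+x_2-x_3|^2\le\frac{L^2}4 .
\]
After relabeling, $|x_0-x_2|\le L/\sqrt8$. Note that $\frac5{4\sqrt8}<0.442$. Theorem \ref{chord} if $\gamma$ misses $K$, and \eqref{coarse} if $L\ge1000\Lambda$, give $d(p_0,p_2)<0.45L$. Join $p_0$ to $p_2$ by a path of length less than $0.45L$. This writes $\gamma$, in homology, as the sum of two loops that meet $\gamma$ and have length at most $0.95L$.

Suppose that the class of some loop $\gamma_0$ is not in the image of $H_1(S)\to H_1(M)$. Then $\gamma_0$ can be cut as above, and the class of one of the two pieces is again outside the image. Repeating, we get homologically nontrivial loops $\gamma_j$ such that $\gamma_{j+1}$ meets $\gamma_j$ and $L(\gamma_j)\le0.95^jL(\gamma_0)$. The lengths are summable, so all $\gamma_j$ lie in one compact set. But all sufficiently short loops in a compact set are contractible in $M$. This contradiction shows that $H_1(S)\to H_1(M)$ is onto.
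\end{proof}

\section{The Density Gap and Topological Finiteness}\label{sec:main}
\subsection{The Density Gap}
Hypothesis \eqref{hyp} gives ends of density less than two, while Theorem \ref{homology} needs density one. The following fact closes the gap. In \cite{Z} it is deduced from \cite{KLS}; here we give a direct proof.

\begin{prop}[\textbf{Density Gap}]\label{gap}
If $M$ is noncompact and $\Theta(M,\infty)<2$, then $\Theta(M,\infty)=1$.
\end{prop}

A varifold is a Radon measure $V$ on the pairs $(x,T)$, where $x\in\R^n$ and $T$ is a linear $2$-plane. Its projection to $\R^n$ is $\|V\|$, and convergence means weak convergence of measures. An immersion defines a varifold through its area measure and its tangent planes. If $V$ is stationary, that is, $\int\dv_TX\,dV=0$ for all $X\in C^1_c(\R^n,\R^n)$, then it satisfies the monotonicity identity \cite[\S40]{S83}
\begin{equation}\label{vmono}
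\frac{\|V\|(B_R(a))}{R^2}-\frac{\|V\|(B_\sigma(a))}{\sigma^2}
=\int_{B_R(a)\setminus B_\sigma(a)}\frac{|(x-a)^{\perp}|^2}{|x-a|^4}\,dV,
\end{equation}
where $\perp$ is the component normal to $T$. We call a stationary $V$ a \emph{cone of density} $\theta$ if $\|V\|(B_r(0))=\theta\pi r^2$ for all $r>0$. For such a cone, \eqref{vmono} gives
\begin{equation}\label{cone}
x\in T\quad V\text{-a.e.},\qquad\|V\|(B_r(a))\le\theta\pi r^2\quad\text{for all }a,r.
\end{equation}
Testing with $X=\phi(x)x$ then gives $\int(2\phi+x\cdot D\phi)\,d\|V\|=0$. So $\|V\|$ is homogeneous of degree two under dilations.

\begin{proof}[Proof of Proposition \ref{gap}]
\emph{Step 1. The cone at infinity.}
Write $\Theta=\Theta(M,\infty)\in[1,2)$. Choose $r_k\to\infty$ such that the varifolds of $f/r_k$ converge to some $V$, and put $\mu=\|V\|$. For every $R>0$ and every compact $K\subset M$,
\[
\limsup_{k\to\infty}\frac1{r_k}\Big(\operatorname{length}(\partial M)+\int_{\{|f|<Rr_k\}}|H|\Big)
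\le R\sqrt{\pi\Theta}\,\|H\|_{L^2(M\setminus K)} .
\]
The left side is therefore zero, so $V$ is stationary. Thus $V$ is a cone of density $\Theta$, and $Z=\spt\mu\setminus\{0\}$ is invariant under dilations. Each $v\in Z$ is a limit of points $f(p_k)/r_k$ with $p_k$ leaving every compact set. Hence \eqref{balls} gives
\begin{equation}\label{lower}
\mu(B_r(v))\ge\pi r^2\qquad(v\in Z,\ r>0).
\end{equation}
By \eqref{vmono} and \eqref{cone}, $\theta(v)=\lim_{r\to0}\mu(B_r(v))/\pi r^2$ exists and lies in $[1,2)$.

In the next two steps we fix $v\in Z$, and by homogeneity assume $|v|=1$. We use coordinates $x=(x_1,x')$ with $v=(1,0)$, and the $1$-Lipschitz map
\[
w(x)=x_1+i|x'|
\]
onto the closure of the upper half-plane $\HH\subset\mathbb C$. Note that $|w(x)|=|x|$ and $|w(x)-1|=|x-v|$.

\smallskip
\emph{Step 2. We have $\theta(v)=1$.}
The plan is to show that $2\theta(v)$ is a limit of even integers. Choose $s_j\to0$ such that the rescalings of $V$ by $x\mapsto(x-v)/s_j$ converge to some $W$, a cone of density $\theta=\theta(v)$. For the $j$-th rescaling, $v+s_jx\in T$ almost everywhere, by \eqref{cone}. In the limit $v\in T$, and also $x\in T$, for $W$-almost every $(x,T)$. When $x'\ne0$ this means $T=\operatorname{span}(v,x)$, and near $x$ the restriction of $w$ to such a plane is an affine isometry.

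By a diagonal argument, $W$ is the limit of the varifolds of
\[
f_j=\frac{f-r_{k(j)}v}{r_{k(j)}s_j},\qquad k(j)\to\infty .
\]
For fixed $R$, the sets $\{|f_j|<R\}$ leave every compact subset of $M$. So they eventually miss $\partial M$, and by scale invariance the mean curvature $H_j$ of $f_j$ tends to zero in $L^2$ on them. From here on we use the metric induced by $f_j$. Let $w_j=w\circ f_j$, let $J_j\ge0$ be its Jacobian, and let $N_j(z)=\#w_j^{-1}(z)$. We have $\Delta w_j=\operatorname{tr}_TD^2w+Dw(H_j)$. So the description of $W$ and the varifold convergence give, for compact $Q\subset\HH$,
\begin{equation}\label{small}
\int_{w_j^{-1}(Q)}\Big(|\nabla w_j\cdot\nabla w_j|+\big||\nabla w_j|^2-2J_j\big|+|J_j-1|+|\Delta w_j|\Big)\longrightarrow0,
\end{equation}
where the dot is complex bilinear. By the area formula, $N_j$ converges weakly on $\HH$ to the measure $w_\#\|W\|$.

For $\phi\in C_c^\infty(\HH)$ and large $j$, integrating $\dv(\phi(w_j)\nabla w_j)$ gives
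\[
\int\partial\phi(w_j)\,\nabla w_j\cdot\nabla w_j+\bar\partial\phi(w_j)\,|\nabla w_j|^2+\phi(w_j)\,\Delta w_j=0 .
\]
By \eqref{small} and the area formula, this says that locally in $\HH$
\begin{equation}\label{dbar}
\bar\partial N_j=\partial\alpha_j+\bar\partial\beta_j+\gamma_j,
\end{equation}
where $\alpha_j,\beta_j,\gamma_j$ are complex measures whose total variations on compact sets tend to zero. In the limit, the real measure $w_\#\|W\|$ is annihilated by $\bar\partial$, so it is a constant $c$ on $\HH$. By \eqref{cone} the line $\{x'=0\}$ is $\|W\|$-null. Hence $c\pi/2=\|W\|(B_1(0))=\theta\pi$, that is, $c=2\theta$.

Next we improve this weak convergence. Let $\mathcal Cu=\frac1{\pi z}*u$ be the Cauchy transform and $\mathcal B=\partial\mathcal C$ the Beurling transform. For $u\in C_c^\infty(\mathbb C)$ we have $u=\mathcal C\bar\partial u$ and the Calder\'on--Zygmund estimate \cite[Chapter II]{St}
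\begin{equation}\label{CZ}
\mathcal L^2(\{|\mathcal Bu|>t\})\le\frac Ct\,\|u\|_{L^1}\qquad(t>0).
\end{equation}
Fix an open disk $\Omega\Subset\HH$ and $\zeta\in C_c^\infty(\HH)$ with $\zeta=1$ on $\Omega$. Mollify \eqref{dbar} at a scale so small that $N_j$ changes by $o(1)$ in $L^1$ near $\spt\zeta$, and keep the notation. Applying $u=\mathcal C\bar\partial u$ to $u=\zeta(N_j-2\theta)$, we get on $\Omega$
\[
N_j-2\theta=\mathcal B(\zeta\alpha_j)+\beta_j
+\mathcal C\big(\zeta\gamma_j-\alpha_j\partial\zeta-\beta_j\bar\partial\zeta\big)
+\mathcal C\big((N_j-2\theta)\bar\partial\zeta\big).
\]
The first term tends to zero in measure by \eqref{CZ}. The next two tend to zero in $L^1(\Omega)$. The last tends to zero at each point of $\Omega$ by weak convergence, since $\bar\partial\zeta=0$ there. So the original functions $N_j$ converge to $2\theta$ in measure on $\Omega$.

Finally, let $j$ be large. By Sard's theorem, almost every $z\in\Omega$ is a regular value of $w_j$ and has $|z|$ a regular value of $|f_j|$. Then $\{|f_j|=|z|\}$ is a finite union of circles. The set $w_j^{-1}(z)$ consists of the zeros of $\operatorname{Re}w_j-\operatorname{Re}z$ on these circles, and all these zeros are simple. So $N_j(z)$ is even. It follows that $\theta$ is an integer, and hence $\theta=1$.

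\smallskip
\emph{Step 3. Near $v$, the set $Z$ lies in a plane.}
We use two standard inequalities. First, $\mathcal H^2(Z\cap B)\le\mu(B)$ for open $B$, because $\mu$ has density at least one on $Z$ \cite[Theorem 3.2]{S83}. Second, $\int\#(Y\cap w^{-1}(z))\,d\mathcal L^2(z)\le\mathcal H^2(Y)$ for Borel $Y$, because $w$ is $1$-Lipschitz \cite[2.10.11]{F}. By Step 2, for small $s<1$ they give
\[
\int_{\HH\cap\{|z-1|<s\}}\#(Z\cap w^{-1}(z))\,d\mathcal L^2(z)\le\mu(B_s(v))<3\cdot\frac{\pi s^2}2 .
\]
So some $z$ in this half-disk has at most two preimages in $Z$. Put $h=\operatorname{Re}z/|z|\in(0,1)$ and $U=\{\xi\in S^{n-1}:\xi_1>h\}$. Since $Z$ is invariant under dilations, $Z\cap\partial U$ has at most two points. Let $P$ be a linear $2$-plane containing them. We claim that $\Gamma=Z\cap\overline U$ lies in $P$.

If not, there is $b_0\perp P$ with $\min_\Gamma(b_0\cdot\xi)/\xi_1=-1$. Put $b=b_0+(1+h/2)v$. Then $b\cdot\xi$ is positive on $\Gamma$, exceeds $h$ on $Z\cap\partial U$, and is at most $h/2$ at some $\xi_0\in\Gamma$. Let $\eta(t)=(h-t)_+^2$, and let $0\le\psi\in C_c^\infty(0,\infty)$ with $\psi(1)>0$. Writing $\xi=x/|x|$, define
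\[
X(x)=\psi(|x|)\,\eta(b\cdot\xi)\,\big(b-(b\cdot\xi)\xi\big)\quad\text{if }\xi\in U,
\qquad X(x)=0\quad\text{otherwise}.
\]
This field vanishes near the rays through $Z\cap\partial U$. So it is $C^1$ near $\spt\mu$, and is an admissible test field. By \eqref{cone}, almost every $T$ has an orthonormal basis $\xi,\tau$. For $x\in Z$ with $\xi\in U$ we compute
\[
\dv_TX=\frac{\psi(|x|)}{|x|}\Big(\eta'(b\cdot\xi)\,(b\cdot\tau)^2-\eta(b\cdot\xi)\,b\cdot\xi\Big)\le0,
\]
with strict inequality near $\xi_0$. This contradicts stationarity and proves the claim.

\smallskip
\emph{Step 4. Conclusion.}
Near $v$, the measure $\mu$ lives on $P$ and has density one at every point of its support. So it is Lebesgue measure on $P$ restricted to $Z$. By \eqref{lower}, the relatively closed set $Z$ has full measure in $P$ near $v$, and thus coincides with $P$ there. Therefore the compact set $Z\cap S^{n-1}$ is locally an arc of a great circle. It is then a disjoint union of finitely many great circles, and $\mu$ is the area measure of the planes that they span. So $\Theta$ is an integer, and $\Theta=1$.
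\end{proof}

\subsection{The Total Curvature}
Once the homology is finite, the curvature is controlled by the Gauss--Bonnet formula.

\begin{lemma}\label{curv}
Let $f:\Sigma\to\R^n$ be a proper immersion of a surface without boundary. If $\int_\Sigma|H|^2$, $\Theta(\Sigma,\infty)$ and $b_1=\dim H_1(\Sigma)$ are finite, then $\int_\Sigma|A|^2<\infty$.
\end{lemma}

\begin{proof}
Let $r=|f|$ and $\Sigma_t=\{r\le t\}$. For a regular value $t>0$, let $m$ be the number of circles in $\partial\Sigma_t$, and let $\kappa$ be their curvature vector in $\R^n$. The Mayer--Vietoris sequence gives $\dim H_1(\Sigma_t)\le b_1+m$, so $\chi(\Sigma_t)\ge-b_1-m$. Fenchel's theorem, that a closed curve in $\R^n$ has total curvature at least $2\pi$, gives $2\pi m\le\int_{\partial\Sigma_t}|\kappa|$. By the Gauss equation $|A|^2=|H|^2-2K_g$ and the Gauss--Bonnet formula,
\begin{equation}\label{GB}
\int_{\Sigma_t}|A|^2\le C_0+4\int_{\partial\Sigma_t}|\kappa|,
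\qquad C_0=\int_\Sigma|H|^2+4\pi b_1 .
\end{equation}
Write $\kappa=k\,\nabla r/|\nabla r|+A(\tau,\tau)$, where $\tau$ is the unit tangent of $\partial\Sigma_t$. Differentiating $|f|^2=t^2$ twice along the curve gives $1+kr|\nabla r|+f\cdot A(\tau,\tau)=0$. Hence
\[
r|\nabla r|\,|\kappa|\le1+2r|A|.
\]
Let $\eta(t)=1-t^2/R^2$. Multiply \eqref{GB} by $-(\eta^2)'=4t\eta/R^2$ and integrate over $0<t<R$. By the coarea formula and Young's inequality,
\begin{align*}
\int_{\Sigma_R}\eta(r)^2|A|^2
&\le C_0+\frac{16}{R^2}\int_{\Sigma_R}\eta(r)\,(1+2R|A|)\\
&\le C_0+\frac12\int_{\Sigma_R}\eta(r)^2|A|^2+528\,\frac{|\Sigma_R|}{R^2}.
\end{align*}
Absorb the middle term and let $R\to\infty$.
\end{proof}

\subsection{Topological Finiteness}
We can now prove Theorem \ref{main}, together with the further conclusions of \cite[\S4.3]{Z}. Neither connectedness nor orientability is assumed.

\begin{thm}[\textbf{Finite Topology}]\label{full}
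Let $f:\Sigma\to\R^n$ be a proper immersion of a surface without boundary, with $\int_\Sigma|H|^2<\infty$. Then $\Theta(\Sigma,\infty)$ exists and $e:=e(\Sigma,\infty)\le\Theta(\Sigma,\infty)$. If \eqref{hyp} holds, then
\begin{enumerate}[1)]
\item $\Theta(\Sigma,\infty)=e$, and each end has density one and is embedded outside a compact set;
\item $\Sigma$ is homeomorphic to a closed surface with $e$ points removed;
\item $\int_\Sigma|A|^2<\infty$;
\item each end is conformal to a punctured disk, so that $\Sigma$, if orientable, is conformal to a closed Riemann surface with $e$ points removed.
\end{enumerate}
\end{thm}

\begin{proof}
The density $\Theta$ exists by Corollary \ref{area}, and we may assume it is finite. Let $R$ be a large regular value of $|f|$. By the lower bound in \eqref{balls}, no compact component of $\Sigma$ meets $\{|f|\ge R\}$. So every compact component of $\{|f|\ge R\}$ contains one of the finitely many circles of $\{|f|=R\}$. Each noncompact component has density at least one by Corollary \ref{area}, so there are at most $\Theta$ of them. Hence $e\le\Theta$. For $R$ large, $\Sigma$ is thus the union of a compact subsurface and $e$ disjoint connected noncompact surfaces $E_1,\dots,E_e$, glued along circles, and
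\[
\sum_{i=1}^e\Theta(E_i,\infty)=\Theta,\qquad\Theta(E_i,\infty)\ge1 .
\]

Now assume \eqref{hyp}, that is, $\Theta<e+1$. Then every $\Theta(E_i,\infty)$ is less than two, and so equals one by Proposition \ref{gap}. With Theorem \ref{chord}, this proves 1).

By Theorem \ref{homology} and the Mayer--Vietoris sequence, $H_1(\Sigma)$ is finite dimensional. Also, $\Sigma$ has finitely many components. By the classification of surfaces \cite{Ri}, a connected surface with finite dimensional $H_1$ is a closed surface with finitely many points removed. The removed points correspond to the ends, which proves 2). Lemma \ref{curv} gives 3).

Huber's theorem \cite{H} states that a complete connected oriented surface with integrable Gauss curvature is conformal to a closed Riemann surface with finitely many points removed. Since $|K_g|\le\frac12|A|^2$, it applies to each component of $\Sigma$, or to its orientable double cover. This proves 4).
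\end{proof}

\section{Application: Uniqueness of the Catenoid}\label{sec:app}
The characterization of the catenoid in \cite{Z} follows as it does there.

\begin{cor}[\cite{Z}]
The catenoid is the only connected properly immersed minimal surface in $\R^3$ with $e(\Sigma,\infty)\ge2$ and $\Theta(\Sigma,\infty)<3$.
\end{cor}

\begin{proof}
Condition \eqref{hyp} holds, so Theorem \ref{full} gives finite total curvature and exactly two ends, both embedded. By Schoen's theorem \cite{Sc}, a complete connected minimal surface in $\R^3$ with these properties is a catenoid.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A86} W. K. Allard, \emph{An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math. 44, Amer. Math. Soc., 1986, 1--28.
\bibitem{Bi} Y. Bi, \emph{Minimal surfaces with density two at infinity}, arXiv:2611.08212.
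\bibitem{BZ1} Y. Bi and J. Zhou, \emph{Bi-Lipschitz rigidity for $L^2$-almost CMC surfaces}, arXiv:2212.02946.
\bibitem{BZ2} Y. Bi and J. Zhou, \emph{Bi-Lipschitz regularity of 2-varifolds with the critical Allard condition}, arXiv:2212.03043.
\bibitem{DDG} G. De Philippis, A. De Rosa and F. Ghiraldin, \emph{Rectifiability of varifolds with locally bounded first variation with respect to anisotropic surface energies}, Comm. Pure Appl. Math. 71 (2018), 1123--1148.
\bibitem{F} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{FS} E. Florit-Simon, \emph{Equivalence of intrinsic and extrinsic area bounds for minimal surfaces}, arXiv:2605.06468.
\bibitem{G} M. Gromov, \emph{Metric Structures for Riemannian and Non-Riemannian Spaces}, Birkh\"auser, 1999.
\bibitem{H} A. Huber, \emph{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. 32 (1957), 13--72.
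\bibitem{I} T. Ilmanen, \emph{Singularities of mean curvature flow of surfaces}, preprint, 1995.
\bibitem{KLS} E. Kuwert, Y. Li and R. Sch\"atzle, \emph{The large genus limit of the infimum of the Willmore energy}, Amer. J. Math. 132 (2010), 37--51.
\bibitem{MW} W. H. Meeks III and M. Wolf, \emph{Minimal surfaces with the area growth of two planes: the case of infinite symmetry}, J. Amer. Math. Soc. 20 (2007), 441--465.
\bibitem{Re} E. R. Reifenberg, \emph{Solution of the Plateau problem for $m$-dimensional surfaces of varying topological type}, Acta Math. 104 (1960), 1--92.
\bibitem{Ri} I. Richards, \emph{On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. 106 (1963), 259--269.
\bibitem{Sc} R. Schoen, \emph{Uniqueness, symmetry, and embeddedness of minimal surfaces}, J. Differential Geom. 18 (1983), 791--809.
\bibitem{S83} L. Simon, \emph{Lectures on Geometric Measure Theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. 3, 1983.
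\bibitem{S93} L. Simon, \emph{Existence of surfaces minimizing the Willmore functional}, Comm. Anal. Geom. 1 (1993), 281--326.
\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press, 1970.
\bibitem{W} B. White, \emph{Currents and flat chains associated to varifolds, with an application to mean curvature flow}, Duke Math. J. 148 (2009), 41--62.
\bibitem{Y} S.-T. Yau, \emph{Isoperimetric constants and the first eigenvalue of a compact Riemannian manifold}, Ann. Sci. \'Ecole Norm. Sup. (4) 8 (1975), 487--507.
\bibitem{Z} J. Zhou, \emph{Topology of surfaces with finite Willmore energy}, arXiv:1912.07014.
\end{thebibliography}
\end{document}
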